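\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\mathbf{d}}
\newcommand{\Gr}{\mathcal{G}}

\begin{document}

\title{Exactly which Abelian threshold networks have an absorbing-state phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic sandpiles and activated random walks fixate at low density and stay active at high density, whereas the oil and water model fixates at every density. All three are Abelian networks in which a vertex waits until it holds a threshold number of particles, possibly random, and then releases a bounded batch of them. We determine which networks of this kind have an absorbing-state phase transition. With two or more types of particles there is no transition on any vertex-transitive graph. With one type and a threshold $a$ not identically equal to one, there is a transition if and only if $\E a^2<\infty$ on transient vertex-transitive graphs, $\E a^2\log a<\infty$ on those of quadratic growth, and $\sum_r\sqrt{r\P(a>r)}<\infty$ on $\Z$. When particles are released one at a time, we also give a formula for the critical density. It holds for every threshold law, up to constant factors that depend only on the graph.
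\end{abstract}

\section{Introduction}

We study a family of particle systems that we call \emph{threshold networks}. Let $G$ be an infinite, connected, vertex-transitive graph of finite degree, and let there be $k\geq1$ types of particles. An \emph{instruction} is a pair $(a,b)$ of vectors in $\N^k$, where $\N=\{0,1,\dots\}$, such that $0\neq b\leq a$. We call $a$ the \emph{threshold} and $b$ the \emph{batch}. Every vertex has its own sequence of i.i.d.\ instructions. We assume throughout that batches are bounded and that every type occurs in a batch with positive probability. Thresholds may have any law.

A vertex is \emph{unstable} if it holds at least $a_i$ particles of type $i$ for every $i$, where $(a,b)$ is its current instruction. Unstable vertices \emph{fire} at rate one. In a firing, $b_i$ particles of each type $i$ jump to independent uniformly chosen neighbors, and the vertex moves on to its next instruction. The standard examples are:
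\begin{itemize}
\item \emph{oil and water}: $k=2$ and $a=b=(1,1)$;
\item the \emph{stochastic sandpile}: $k=1$ and $a=b=2$;
\item \emph{activated random walks} with sleep rate $\lambda$, up to the timing of the jumps: $k=1$, $b=1$, and $a\in\{1,2\}$ with $\P(a=2)=\lambda/(1+\lambda)$.
\end{itemize}

The initial contents of the vertices are i.i.d.\ with a law $\nu$ on $\N^k$. The \emph{density} $\mu=\mu(\nu)$ is the expected number of particles per vertex and is always assumed finite. The system \emph{fixates} if every vertex fires finitely often, and is \emph{active} otherwise. For each $\nu$, one of the two happens almost surely. Set
\[
\mu_-:=\inf\{\mu(\nu):\nu\text{ is active}\},\qquad
\mu_+:=\sup\{\mu(\nu):\nu\text{ fixates}\}.
\]
The network has an \emph{absorbing-state phase transition} if $\mu_->0$ and $\mu_+<\infty$. For Poisson initial conditions with one type, monotonicity gives a single critical density, which lies in $[\mu_-,\mu_+]$.

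Candellero, Stauffer and Taggi \cite{CST} proved that oil and water fixates at all densities. So the Abelian property and conservation of particles do not by themselves produce a transition. Our main result says what does. Recall that a recurrent vertex-transitive graph has either linear or quadratic volume growth.

\begin{Theorem}\label{thm:main}
Consider a threshold network on $G$.
\begin{enumerate}[(i)]
\item If $k\geq2$, the network fixates almost surely at every density.
\item Let $k=1$ and $\P(a\geq2)>0$. The network has an absorbing-state phase transition if and only if
\begin{equation}\label{eq:criterion}
\begin{cases}
\E\,a^2<\infty, & \text{when $G$ is transient},\\[2pt]
\E\,a^2\log a<\infty, & \text{when $G$ has quadratic growth},\\[2pt]
\sum_{r\geq1}\sqrt{r\,\P(a>r)}<\infty, & \text{when $G=\Z$}.
\end{cases}
\end{equation}
If \eqref{eq:criterion} fails, the network fixates almost surely at every density.
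\end{enumerate}
\end{Theorem}

The remaining case $k=1$, $a\equiv1$ is a system of independent walks, which is active at every positive density. Note that the condition on $\Z$ is stronger than $\E a^3<\infty$. For the tail $r^{-3}(\log r)^{-\gamma}$, it requires $\gamma>2$.

Part (ii) comes from an estimate of the critical density. Call a network a \emph{unit network} if $k=1$ and $b\equiv1$. For unit networks we also allow the thresholds $(a_j)$ at each vertex to be an arbitrary stationary sequence, which we extend to $j\in\Z$. Different vertices still carry independent copies. This covers every conservative rule in which the $j$-th particle leaves once the number received reaches a level $t_j$, with $(t_j-j)_j$ stationary. Define
\[
q(r):=\P(a_{-i}>r+i\text{ for some }i\geq0),\qquad
\phi(t):=\begin{cases}
t, & G\text{ transient},\\
t\log(e/t), & G\text{ of quadratic growth},\\
\sqrt t, & G\text{ of linear growth}.
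\end{cases}
\]
One may think of $q(r)$ as the probability that an isolated vertex, fed particles for a long time, holds at least $r$ of them.

\begin{Theorem}\label{thm:density}
Consider a unit network on $G$.
\begin{enumerate}[(a)]
\item Suppose that the thresholds are i.i.d.\ and that $G$ is transient, has quadratic growth, or is $\Z$. There are constants $0<c<C<\infty$, depending only on $G$, such that
\[
c\sum_{r\geq1}\phi(q(r))\;\leq\;\mu_-\;\leq\;\mu_+\;\leq\;C\sum_{r\geq1}\phi(q(r)).
\]
\item Suppose that the thresholds are stationary and that $G$ is transient. Let $\Gr$ be the expected number of visits of simple random walk to its starting point. Then
\[
\sum_{r\geq1}q(r)\;\leq\;\mu_-\;\leq\;\mu_+\;\leq\;\Gr\sum_{r\geq1}q(r).
\]
\end{enumerate}
\end{Theorem}

On $\Z^d$ we have $\Gr\to1$ as $d\to\infty$. Thus (b) identifies the critical density asymptotically, uniformly over all these networks.

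\begin{Remark}\label{rem:gap}
The classification leaves one gap. On graphs of linear growth other than $\Z$, such as ladders, we prove that the last condition in \eqref{eq:criterion} is sufficient for a transition and that $\E a^3<\infty$ is necessary. We do not decide the cases in between.
\end{Remark}

\subsection{Related models}

Threshold networks are stochastic Abelian networks in the sense of Bond and Levine \cite{BL}, who introduced oil and water as an example with more than one type of particles. Its point-source version was studied in \cite{CGHL}. In the physics literature, self-organized criticality is explained as attraction to the critical point of an absorbing-state phase transition \cite{MDPVZ}. It is therefore natural to ask which networks have such a critical point.

Earlier results concern individual models. Rolla and Sidoravicius \cite{RS} proved that the stochastic sandpile and activated random walks have a transition on $\Z$, and Sidoravicius and Teixeira \cite{SiT} did so on $\Z^d$. Fixation at low density on all vertex-transitive graphs is due to Stauffer and Taggi \cite{ST} for activated random walks, and to Campailla, Forien and Taggi \cite{CFT} for the stochastic sandpile. In these two models a stable vertex holds at most one particle, so the existence of an active phase is not in doubt. The work on that side concerns its location; see \cite{AFG} and the references there.

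For activated random walks, the sums in Theorem~\ref{thm:density} reduce to the term $r=1$, with $q(1)=\lambda/(1+\lambda)$. The theorem then agrees with the known order $\sqrt\lambda$ on $\Z$ \cite{ARS,HRR}, the order $\lambda$ on transient graphs \cite{ST,Tag}, and the high-dimensional limit \cite{JKM}.

The closest analogue of Theorem~\ref{thm:main}(ii) that we know is for elastic interfaces. Dondl, Jesenko and Scheutzow \cite{DJS} gave conditions under which heavy-tailed obstacles pin an interface at every driving force. The condition on $\Z$ also resembles Martin's sufficient condition for the linear growth of greedy lattice animals \cite{Mar}. In our setting it is necessary as well.

\subsection{Proof overview}\label{sec:overview}

We remove each jumping particle with a small probability $h$. The system then stabilizes at every density, and its mean final load is at most $\mu$. To prove fixation, we show that activity at $h=0$ would force a larger mean load as $h\to0$. This scheme is modeled on \cite{ST,CST}, with removal playing the role of their absorbing boundary. With two types, a suitable difference of the two loads is a martingale up to a bounded error. It grows without bound, as the number of unpaired particles does in \cite{CST}.

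With one type, the mechanism is different. Think of a threshold larger than $r$ as a trap for $r$ particles. While the load of a vertex decreases from $2r$ to $r$, the vertex tries a new threshold at each firing. Each particle it sends out returns several times before it is absorbed by another trap. If traps of size $r$ are in use at density $\delta$, the number of returns is of order $1$, $\log(1/\delta)$ or $1/\delta$, according to the graph. Setting $\delta$ equal to $q(r)$ times this number gives $\delta\approx\phi(q(r))$. The proof makes this heuristic precise in three steps.

Section~\ref{sec:upper} proves the upper bound. After adding many particles, we show that the joint law of the loads on any set $W$ is at most a product law times the determinant of the Green's function on $W$. The appearance of this determinant is in the spirit of Dhar's count of recurrent sandpiles \cite{Dhar}. The idea that a saturated system forgets its initial state comes from Levine and Liang \cite{LL}.

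Section~\ref{sec:lower} proves the lower bound, except on $\Z$. We fire the origin only when all other vertices are stable, a variant of the weak stabilization of \cite{ST}. This expresses the mean load through the number of visits of the load to each level. To compare different levels, we first change the initial law by forced moves, a device borrowed from \cite{RSZ}.

On $\Z$ that argument controls only the sum of the squares of the contributions of the dyadic scales. Section~\ref{sec:line} shows that the contributions add up, by constructing a stable odometer one scale at a time. We regard odometers as paths, as in \cite{HJJ}, and join them by taking minima, as is done for supersolutions in \cite{DDS}.

\section{Graphical representation and properties}

\paragraph{Notation.}
We write $\d\geq2$ for the degree of $G$ and $o$ for a fixed vertex, the origin. The transition matrix of simple random walk is $P$, and $P_V$ is its restriction to a set $V$. Both are symmetric. Unless stated otherwise, the constants $c,C\in(0,\infty)$ depend only on $G$ and may change from line to line.

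\subsection{Definitions}

At each vertex $x$ we fix the instructions $(a_{x,j},b_{x,j})_{j\geq1}$ and, for each type, a sequence of independent uniform neighbors. The $j$-th particle of that type to leave $x$ goes to the $j$-th of these neighbors. Together these sequences form the \emph{stacks}. Each jump also carries an independent uniform variable in $[0,1]$. Given $h\in[0,1/2]$, the particle is removed, instead of being delivered, if this variable is less than $h$.

An \emph{odometer} is a function $u:V(G)\to\N$. Given an initial configuration $\eta$, the \emph{load} $\xi_u(x)\in\Z^k$ is $\eta(x)$ plus what $x$ receives minus what $x$ sends, when every vertex $y$ executes its first $u(y)$ instructions. Loads, and $\eta$ itself, may be negative. The odometer is \emph{stable at $x$} if $\xi_u(x)\not\geq a_{x,u(x)+1}$. A firing is \emph{legal} if the vertex is unstable. We sometimes \emph{force} firings that need not be legal.

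In a unit network we call $\kappa_x(j):=a_{x,j+1}-1\geq0$ the \emph{capacity} of $x$ after $j$ firings. Stability at $x$ then means $\xi_u(x)\leq\kappa_x(u(x))$. We set
\[
p(r):=\P(\kappa_o(0)\geq r)=\P(a>r),
\]
and note that $q(r)=\P(\kappa_o(-i)\geq r+i\text{ for some }i\geq0)$.

\subsection{Properties}

\begin{Lemma}[Least action principle, \cite{BL}]\label{lem:lap}
If $u$ is stable on $V$, then the odometer of every legal sequence of firings in $V$ is at most $u$.
\end{Lemma}

Indeed, just before the first firing that would exceed $u$, the vertex concerned has load at most its load under $u$, so it is stable.

Let $u_{h,V}$ be the supremum of the odometers of the finite legal sequences in $V$, and let $u_h:=u_{h,V(G)}$. When $u_{h,V}$ is finite, it is the least odometer that is stable on $V$. In particular, it does not depend on the order of the firings. It increases with $V$ and $\eta$, and decreases with $h$ and the thresholds. It converges to $u_0$ as $V\uparrow V(G)$ and then $h\downarrow0$. The words \emph{in the limit} will always refer to this order of limits, with $V$ finite. As in \cite{RS,CST}, $u_0$ is the total number of firings in the continuous-time dynamics. Hence the system fixates if and only if, for $h=0$, some odometer is stable everywhere.

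\begin{Lemma}[0-1 law]\label{lem:01}
For any initial configuration, almost surely $u_0$ is either finite everywhere or infinite everywhere. For an i.i.d.\ initial configuration, fixation has probability $0$ or $1$.
\end{Lemma}
\begin{proof}
A vertex that fires infinitely often sends infinitely many particles of every type to every neighbor, so its neighbors also fire infinitely often. Fixation is invariant under automorphisms, and product measures are ergodic.
\end{proof}

For finite $V$, write $\Gr^h_V:=(I-(1-h)P_V)^{-1}$. Its row sums are at most $1/h$.

\begin{Lemma}[Mass balance]\label{lem:balance}
Let $h>0$, and let $\eta$ be independent of the stacks, with $\sup_x\E|\eta(x)|<\infty$. Let $s$ count the particles sent in the stabilization of a finite set $V$, and let $\xi$ be the final load. Then, for each type,
\begin{equation}\label{eq:wald}
\E s=\Gr^h_V(\E\eta-\E\xi)\quad\text{on }V.
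\end{equation}
If the law of $\eta$ is invariant under automorphisms, then $\E u_h(o)<\infty$. In that case, as $V\uparrow V(G)$, each $\xi(x)$ converges in $L^1$ to a variable of mean at most $\E\eta(o)$.
\end{Lemma}
\begin{proof}
Whether a particle is sent is decided before its jump is revealed. So Wald's identity gives \eqref{eq:wald} for the process stopped after $n$ firings. Legal firings keep the load above $\min(\eta,0)$, and hence $\E s\leq\sup_x\E\eta^+(x)/h$. Let $n\to\infty$ and then $V\uparrow V(G)$, using monotone and dominated convergence. In the invariant case the limiting load has mean $\E\eta(o)-h\E s(o)$.
\end{proof}

\subsection{Green's function of simple random walk}

Write $\Gr_B:=\Gr^0_B(o,o)$ for a finite set $B\ni o$. If $G$ is recurrent, then its balls $B(n)$ satisfy $cn^D\leq|B(n)|\leq Cn^D$ with $D\in\{1,2\}$, and $P^n(o,o)\leq Cn^{-D/2}$; see \cite[Sections 5 and 14]{Woe}. In particular, $G$ is amenable.

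\begin{Lemma}\label{lem:green}
Let $G$ be recurrent.
\begin{enumerate}[(i)]
\item For all finite $V$ and $t\in[0,1]$, we have $\log\det(I+t\Gr^h_V)\leq C|V|\phi(t)$.
\item For every $v\geq1$ there is a ball $B$ around $o$ with $|B|\leq v$ such that $\Gr_B\geq cv$ if $D=1$, and $\Gr_B\geq c\log(2+v)$ if $D=2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The derivative in $t$ of the left-hand side of (i) is
\[
\operatorname{tr}\big((1+t)I-(1-h)P_V\big)^{-1}\leq|V|\sum_{n\geq0}(1+t)^{-n-1}P^n(o,o).
\]
The last sum is at most $Ct^{-1/2}$ if $D=1$, and at most $C\log(e/t)$ if $D=2$. Integrating gives (i).

For (ii), let $S_i$ be the sphere of radius $i$. The Nash-Williams inequality \cite[Chapter 2]{LP} gives $\Gr_{B(n)}\geq\sum_{i\leq n}|S_i|^{-1}$. Apply the Cauchy--Schwarz inequality on each dyadic range of $i$, and take the largest ball of volume at most $v$.
\end{proof}

\section{Counting stable odometers}\label{sec:upper}

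In this section we consider a unit network with stationary capacities.

\begin{Proposition}\label{prop:upper}
Let $\bar\mu:=\Gr\sum_{r\geq1}q(r)$ if $G$ is transient, and $\bar\mu:=C\sum_{r\geq1}\phi(q(r))$ if $G$ is recurrent, with $C$ large enough. If $\mu>\bar\mu$, the network is active.
\end{Proposition}

The main step is the following bound for a system with many additional particles. Fix $h>0$, a finite set $V$ and a bounded configuration $\eta\geq0$. Abbreviate $\Gr^h_V$ to $H$, and let $H_W$ be its principal submatrix on $W$.

\begin{Lemma}\label{lem:det}
Suppose that the capacities are bounded and satisfy $\kappa_x(j)\geq\kappa_x(j-1)-1$. Let $M$ be uniform on $\{n,\dots,2n-1\}^V$, independently of everything else. Let $\xi^M$ be the final load when $\eta+M$ is stabilized in $V$. For all nonempty $W\subset V$ and all $z\in\N^W$,
\[
\limsup_{n\to\infty}\P(\xi^M=z\text{ on }W)\leq\det H_W\prod_{x\in W}\P(\kappa_o(0)=z_x).
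\]
\end{Lemma}
\begin{proof}
For $j\in\N^W$, force each $x\in W$ to fire exactly $j_x$ times, and stabilize $V\setminus W$ legally. Write the resulting load on $W$ as $M_W+Y(j)$. The function $Y$ depends neither on $M_W$ nor on the capacities in $W$.

If $j$ is the restriction of the true odometer to $W$, this procedure reproduces the true odometer. Indeed, it gives an odometer that is no larger, by Lemma~\ref{lem:lap}, and is therefore stable on $W$ as well. For large $n$ every vertex fires. Just after its last firing, $x$ holds at least $\kappa_x(j_x-1)$ particles. Hence $\xi^M=z$ on $W$ implies that, for some $j$,
\begin{equation}\label{eq:necessary}
M_W=z-Y(j)\qquad\text{and}\qquad\kappa_x(j_x-1)\leq z_x\leq\kappa_x(j_x)\quad\text{for all }x\in W.
\end{equation}
Since $\kappa_x(j_x-1)\geq z_x+1$ implies $\kappa_x(j_x)\geq z_x$, stationarity gives
\[
\P\big(\kappa_x(j_x-1)\leq z_x\leq\kappa_x(j_x)\big)=p(z_x)-p(z_x+1)=\P(\kappa_o(0)=z_x).
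\]
Condition on everything except $M_W$ and the capacities in $W$. A union bound shows that \eqref{eq:necessary} holds for some $j$ with probability at most
\[
n^{-|W|}\,|\mathcal J|\prod_{x\in W}\P(\kappa_o(0)=z_x),\qquad
\mathcal J:=\big\{j:z-Y(j)\in\{n,\dots,2n-1\}^W\big\}.
\]

It remains to estimate $|\mathcal J|$. In what follows, $C'$ may depend on all fixed quantities, but not on $n$ or $\varepsilon$. By the law of large numbers, for each $\varepsilon>0$ there is a finite random variable $\Gamma$, determined by the jumps, such that every odometer $u$ supported in $V$ satisfies
\[
\|\xi_u-(\eta+M-H^{-1}u)\|\leq\varepsilon\|u\|+\Gamma\quad\text{on }V.
\]
Take $\varepsilon$ small and $n$ large, and suppose that $\Gamma\leq\varepsilon n$. Given $j\in\mathcal J$, choose $M_W=z-Y(j)$ and let $u$ be the odometer of the procedure above. All its loads in $V$ are bounded. Therefore $\|u\|\leq C'n$, and then $\|u-HM\|\leq C'\varepsilon n$.

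It follows that $j=u|_W$ lies within distance $C'\varepsilon n$ of a fixed translate of the parallelepiped $H_W[n,2n]^W$. Thus $|\mathcal J|\leq n^{|W|}(\det H_W+C'\varepsilon)$. Since $\P(\Gamma>\varepsilon n)\to0$ and $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
By monotonicity we may truncate $\eta$, keeping $\mu>\bar\mu$, and assume that $\eta\leq m$. We may also raise the capacities to
\[
\hat\kappa_x(j):=\sup_{i\geq0}\big(\kappa_x(j-i)-i\big).
\]
This sequence is stationary, decreases by at most one per step, and has $\P(\hat\kappa_o(0)\geq r)=q(r)$. Fix $h$ and $V$. Truncating $\hat\kappa$ at $m|V|$ does not change the stabilization of $\eta$ in $V$, and allows us to use Lemma~\ref{lem:det}.

If $G$ is transient, the lemma with $W=\{x\}$ gives $\limsup_n\E\xi^M(x)\leq\bar\mu$ for every $x\in V$. If $G$ is recurrent, let $N_r$ be the number of $x\in V$ with $\xi^M(x)\geq r$. Then
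\[
\limsup_n\E\,2^{N_r}=\limsup_n\sum_{W\subset V}\P(\xi^M\geq r\text{ on }W)
\leq\sum_{W\subset V}q(r)^{|W|}\det H_W=\det(I+q(r)H).
\]
Jensen's inequality and Lemma~\ref{lem:green}(i), summed over $r$, give
\begin{equation}\label{eq:average}
\limsup_n\sum_{x\in V}\E\xi^M(x)\leq\bar\mu|V|.
\end{equation}

We now remove the additional particles. Force the particles of $M$ to walk until they are removed or leave $V$. The odometer $w$ of these moves has mean $H\,\E M$ and does not depend on the capacities. So the unused parts of the stacks have the original law. Use them to stabilize $\eta$ in $V$, with odometer $u$. Then $w+u$ is stable on $V$ for $\eta+M$. By Lemma~\ref{lem:lap} and \eqref{eq:wald},
\[
\E u_{h,V}=\E u\geq H(\mu-\E\xi^M).
\]
In the transient case, evaluate this at $o$ and let $n\to\infty$ and $V\uparrow V(G)$. In the recurrent case, average it over $V$, use \eqref{eq:average}, and let $V$ run through a F{\o}lner sequence. Along this sequence the row sums of $hH$, which are at most one, have average tending to one. In both cases we obtain
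\[
h\,\E u_h(o)\geq\mu-\bar\mu>0.
\]

By Lemma~\ref{lem:lap}, $u_h(o)$ is dominated by the number of visits to $o$ of independent walks, $m$ from each vertex, removed with probability $h$ at each step. This number has mean $m/h$ and variance at most $2m/h^2$. So $hu_h(o)$ is bounded in $L^2$. By the Paley--Zygmund inequality, $u_0(o)\geq u_h(o)\geq(\mu-\bar\mu)/(2h)$ with probability bounded below uniformly in $h$. Let $h\to0$ and apply Lemma~\ref{lem:01}.
\end{proof}

\section{Final load and number of visits}\label{sec:lower}

We continue with unit networks. We now assume that the system is almost surely active, and bound its density from below.

\subsection{Firing the origin last}

Fix $h>0$ and a finite set $V\ni o$. Let $Z(j)$ be the load at $o$ when $o$ is forced to fire exactly $j$ times and $V\setminus\{o\}$ is stabilized. The process $Z$ is independent of $\kappa_o$ and satisfies $Z(j+1)\geq Z(j)-1$. Firing $o$ only when the rest of $V$ is stable, we see that
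\[
u_{h,V}(o)=T:=\min\{j:Z(j)\leq\kappa_o(j)\},\qquad\xi(o)=Z(T).
\]
In the limit, $Z(j)$ increases to some $Z_\infty(j)\leq\infty$. By activity $T\to\infty$, so $Z_\infty(j)>\kappa_o(j)$ almost surely. The two sides are independent, and therefore
\begin{equation}\label{eq:high}
Z_\infty(j)>r\quad\text{almost surely, for all $j$ and all $r$ with }p(r)>0.
\end{equation}

\begin{Proposition}\label{prop:single}
If the capacities are stationary and the network is active at density $\mu$, then $\mu\geq\sum_{r\geq1}q(r)$.
\end{Proposition}
\begin{proof}
Fix $r\geq1$ with $q(r)>0$, and fix $t\in\N$. Let $\tau$ be the first $j$ with $Z(j)\leq r$. It is finite, because $h>0$ makes $Z(j)\to-\infty$. By \eqref{eq:high}, $\P(\tau>t)\to1$ in the limit.

If $\tau>t$, then $Z(\tau)=r$ and $Z(\tau-i)\leq r+i$ for $0\leq i\leq t$. If moreover $\kappa_o(\tau-i)\geq r+i$ for one such $i$, then $T\leq\tau$, and so $\xi(o)\geq r$. Since $\tau$ is independent of $\kappa_o$, letting $t\to\infty$ shows that $\liminf\P(\xi(o)\geq r)\geq q(r)$ in the limit. Sum over $r$ and use Lemma~\ref{lem:balance}.
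\end{proof}

\subsection{Smoothing the initial configuration}

For the rest of this section the capacities are i.i.d. We will need an initial law that hardly changes when a particle is taken from the origin.

\begin{Lemma}\label{lem:smooth}
Suppose that the network is active at density $\mu$, and let $\varepsilon>0$. There is a random $\eta':V(G)\to\Z$, independent of the stacks, with the following properties. Its law is invariant under automorphisms, $\eta'(o)$ is integrable with mean $2\mu$, the system started from $\eta'$ is almost surely active, and the laws of $\eta'$ and $\eta'-\delta_o$ are within $\varepsilon$ in total variation.
\end{Lemma}
\begin{proof}
Let $\eta$ be the active configuration of density $\mu$. Place an independent Poisson$(m)$ number $\zeta_0(x)$ of markers at each vertex $x$. In each of $t$ rounds, force every vertex to fire once for each marker it holds, with $h=0$, and let the markers follow these jumps. The markers perform independent walks. Let $\zeta_t$ count their final positions, let $\chi$ be an independent i.i.d.\ Poisson$(\mu)$ field, and set
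\[
\eta':=\eta-\zeta_0+\zeta_t+\chi.
\]
The forced odometer $w$ is finite everywhere. The unused stacks have the original law and are independent of $\eta'$. If $u'$ were stable everywhere for $\eta'$ and these stacks, then $w+u'$ would be stable everywhere for $\eta$. So $\eta'$ is almost surely active.

Consider a Poisson process, and add an independent point whose law has density $f$ with respect to the intensity measure. The new law has density $\sum_xf(x)$ with respect to the old one, the sum running over the points. The total variation distance is therefore at most the $L^2$ nor of $f$, which we write $\|f\|_2$.

Let $X$ have law $P^t(o,\cdot)$, independently of $\eta'$. Adding a marker at $o$ turns $\eta'$ into $\eta'-\delta_o+\delta_X$, at a cost of at most $m^{-1/2}$. Adding the point $X$ to $\chi$ turns $\eta'-\delta_o$ into the same field, at a cost of at most $(P^{2t}(o,o)/\mu)^{1/2}$. Take $m$ and $t$ large.
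\end{proof}

\subsection{Number of visits to a given load}

\begin{Proposition}\label{prop:visits}
Suppose that the network is active at density $\mu$. Let $\mathcal D$ be a finite subset of $\{1,2,4,\dots\}$. For each $r\in\mathcal D$, let $B_r\ni o$ be a finite set with $|B_r|\leq r/(50\mu)$. Then
\[
\sum_{r\in\mathcal D}r^2\,p(2r-1)\,\Gr_{B_r}\leq2400\,\mu.
\]
\end{Proposition}
\begin{proof}
We may assume that $p(r)>0$ for all $r\in\mathcal D$. Start from the configuration $\eta'$ of Lemma~\ref{lem:smooth}, with $\varepsilon=1/(100\max\mathcal D)$. Take $h$ small and then $V$ large. A vertex that has fired has a nonnegative load. So activity and Lemma~\ref{lem:balance} give $\E\xi^+(y)\leq3\mu$ at $o$ and at every vertex $y$ of the sets $B_r$.

For $I\subset\Z$, let $N(I)$ be the number of $j\leq T$ with $Z(j)\in I$. Since $\kappa_o(j)$ is independent of the pair formed by $Z$ and the event $\{T\geq j\}$,
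\begin{equation}\label{eq:hazard}
3\mu\geq\E\xi^+(o)=\sum_{z\geq1}z\,p(z)\,\E N(\{z\})\geq\sum_{r\in\mathcal D}r\,p(2r-1)\,\E N([r,2r-1]).
\end{equation}
Fix $r\in\mathcal D$ and write $B=B_r$. We claim that
\begin{equation}\label{eq:red}
\P\big(N([1,r])\geq r\Gr_B/400\big)\geq3/4.
\end{equation}

Fire $o$ only when the rest of $V$ is stable. By activity, some finite legal sequence fires every vertex of $B$. Together with \eqref{eq:high}, this allows us to choose $j_0$, and then $h$ and $V$, so that the following event has probability at least $0.95$: we have $T\geq j_0$ and $Z(j_0)\geq r$, and every vertex of $B$ has fired by the stage at which $Z(j_0)$ is observed. From that stage on, the loads in $B$ are nonnegative.

On this event, paint $r$ of the particles at $o$ red at that stage, and continue the stabilization. A firing vertex sends a red particle only if it has no other. A red particle loses its color when it leaves $B$ or is removed. Each jump is revealed after the particle has been chosen. So the red particles follow initial segments of $r$ independent walks from $o$, each ending when it leaves $B$ or is removed.

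The number of departures from $o$ of one complete walk is geometric with mean $\Gr^h_B(o,o)\geq\Gr_B/2$. Call the walk \emph{short} if this number is at most $\Gr_B/100$. This has probability at most $1/50$. By Markov's inequality, the following two bounds fail with probability at most $0.08$ and $0.12$, respectively:
\begin{itemize}
\item at most $r/4$ of the walks are short;
\item the final total load in $B$ is less than $r/2$.
\end{itemize}
If both hold, more than $r/4$ of the walks are completed and not short. Whenever a red particle leaves $o$, all particles at $o$ are red, so the current value of $Z$ lies in $[1,r]$. This proves \eqref{eq:red}.

Finally, replace $\eta'$ by $\eta'-(r-1)\delta_o$ and keep the stacks. This lowers $Z$ by $r-1$ and does not increase $T$. Hence $N([r,2r-1])$ is at least the value of $N([1,r])$ in the modified system. The two initial laws are within $r\varepsilon\leq0.01$ in total variation. So \eqref{eq:red} gives $\E N([r,2r-1])\geq r\Gr_B/800$. Insert this in \eqref{eq:hazard}.
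\end{proof}

\section{Adding up the scales on the line}\label{sec:line}

In this section $G=\Z$, $h=0$, and the network is a unit network with i.i.d.\ capacities.

\begin{Proposition}\label{prop:line}
There is an absolute constant $\Lambda$ with the following property. Let $r_j,n_j\geq\Lambda$, for $1\leq j\leq J$, be powers of two such that
\begin{equation}\label{eq:scales}
\tfrac14<r_jn_j^2\,p(r_j)\leq1,\qquad n_{j+1}\geq n_j,\qquad
\frac{r_{j+1}}{\sqrt{n_{j+1}}}\geq\Lambda\frac{r_j}{\sqrt{n_j}}.
\end{equation}
Then the network fixates whenever $\mu<10^{-3}\sum_jr_j/n_j$.
\end{Proposition}

\subsection{Odometers as paths}

Let $L_y(u)$ and $R_y(u)$ be the numbers of left and right jumps among the first $u$ jumps at $y$. The indices $u$ with $L_y(u)=m$, together with their capacities, form the $m$-th \emph{block} at $y$. The blocks with $m\geq0$ are i.i.d. We extend them to an i.i.d.\ sequence indexed by $m\in\Z$, counting $u$, $L_y$ and $R_y$ with negative signs below zero. If $L_y(u)=m\geq0$, then
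\begin{equation}\label{eq:sandwich}
S_y(m)\leq R_y(u)\leq S_y(m+1),
\end{equation}
where $S_y$ is a random walk with geometric steps of mean $1$ and variance $2$.

A \emph{path} on the sites $s,\dots,t$ consists of integers $u_s,\dots,u_t$ and \emph{states} $(\alpha_y,\beta_y)\in\Z^2$, for $s\leq y\leq t+1$, such that for $s\leq y\leq t$,
\[
\beta_y=L_y(u_y),\qquad\alpha_{y+1}=R_y(u_y),\qquad
\xi_y:=\eta(y)+\alpha_y+\beta_{y+1}-u_y\leq\kappa_y(u_y).
\]
Here $\alpha_y$ and $\beta_y$ count the crossings of the edge $\{y-1,y\}$ to the right and to the left. We call $v_y:=\beta_y-\alpha_y$ the \emph{slope}. It satisfies
\begin{equation}\label{eq:slope}
v_{y+1}=v_y+\xi_y-\eta(y).
\end{equation}
To extend a path across $y$, we choose an index $u_y$ in block $\beta_y$ and any load $\xi_y\leq\kappa_y(u_y)$. The \emph{base path} always chooses the first index of the block and the load zero.

The coordinatewise minimum of two paths is again a path. Indeed, at each site it sends what one of the two paths sends, and it receives no more than that path does. Its slope lies between the slopes of the two paths.

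A \emph{strategy} of length $n$ is a rule that produces a path on $1,\dots,n$ from a given initial state, using the stacks at these sites and independent auxiliary randomness.

\begin{Lemma}\label{lem:shift}
A strategy for one choice of $\eta$ and of the initial state yields a strategy for any other choice, with the same law of $(\xi_1,\dots,\xi_n)$.
\end{Lemma}
\begin{proof}
Build a second system of stacks, site by site. At $y$, shift the sequence of blocks so that the base path of the first choice in the new stacks uses the same block as the base path of the second choice in the given stacks. The shift is determined by the sites before $y$, so the new stacks have the original law. Run the strategy in the new stacks. Adding the difference of the two base paths to the result gives a path in the given stacks. It uses the same entries of the stacks and has the same loads.
\end{proof}

A strategy can therefore be repeated on consecutive intervals, and the resulting vectors of loads are i.i.d. We call this a \emph{run}. A run can be cut at any site, by using auxiliary stacks beyond that site. By symmetry we can also run a strategy from right to left. Such a run uses the mirror-image extension of the stacks to negative indices, which we take from the auxiliary randomness. It is a path for the original stacks as long as its indices are nonnegative.

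Set $\delta:=2^{-10}$.

\begin{Lemma}\label{lem:track}
Let $r\geq2^{11}$ be a power of two, let $n\geq1$, and let $m\in[rn,3rn]$ and $w\in[-r/2,r/2]$ be integers. With probability at least $1-C/r$, every path on at most $n$ sites that starts with $\beta_s=m$, and whose slopes stay within $\delta r$ of $w$, satisfies
\[
|\beta_{s+t}-m-wt|\leq2\delta rn\quad\text{for all }t.
\]
\end{Lemma}
\begin{proof}
By \eqref{eq:sandwich} and induction, $\beta$ lies between the two chains started at $m$ and given by
\[
\underline\beta_{y+1}=S_y(\underline\beta_y)+w-\delta r,\qquad
\overline\beta_{y+1}=S_y(\overline\beta_y+1)+w+\delta r,
\]
as long as these are nonnegative. Each chain has a constant drift, within $3\delta r/2$ of $w$. While it stays in $[0,4rn]$, its increments have conditional variance at most $10rn$. By Doob's inequality, its martingale part, stopped on leaving this interval, reaches size $\delta rn/2$ within $n$ steps with probability at most $40/(\delta^2r)$. If this does not happen, the chain stays in the interval and satisfies the stated bound.
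\end{proof}

\subsection{Construction of a stable odometer}

\begin{proof}[Proof of Proposition \ref{prop:line}]
Write $g(t):=\xi_1+\dots+\xi_t$. We construct strategies $\mathcal S_j$ of length $n_j$, and numbers $\mu_j$, such that
\begin{equation}\label{eq:induction}
\E g(n_j)=\mu_jn_j,\qquad\Big\|\max_{t\leq n_j}|g(t)-\mu_jt|\Big\|_2\leq4r_j,
\end{equation}
and, for $j\geq1$,
\begin{equation}\label{eq:gain}
10^{-3}\,r_j/n_j\leq\mu_j-\mu_{j-1}\leq2r_j/n_j.
\end{equation}
For $j=0$ take the base path, with $n_0=1$ and $r_0=\mu_0=0$.

Suppose that $\mathcal S_j$ has been constructed, and write $r=r_{j+1}$ and $n=n_{j+1}$. Below, $\varepsilon$ denotes a quantity that tends to zero as $\Lambda\to\infty$, uniformly in everything else. By \eqref{eq:scales} and \eqref{eq:gain}, $\mu_j\leq4r_j\leq\varepsilon r$. For a run of $\mathcal S_j$ of length at most $n$, Doob's inequality for the $n/n_j$ repetitions gives
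\begin{equation}\label{eq:doob}
\Big\|\max_t|g(t)-\mu_jt|\Big\|_2\leq12\,r_j\sqrt{n/n_j}\leq12\,r/\Lambda.
\end{equation}

By Lemma~\ref{lem:shift}, it suffices to construct $\mathcal S_{j+1}$ for
\[
\eta(y)=\lfloor\mu_jy\rfloor-\lfloor\mu_j(y-1)\rfloor,\qquad(\alpha_1,\beta_1)=(A,A),\qquad A:=2rn.
\]
With this choice, \eqref{eq:slope} shows that $v_{t+1}$ and $g(t)-\mu_jt$ differ by at most one. Call a run \emph{steady} if its slope stays within $\delta r$ of its initial value. By \eqref{eq:doob}, a run of $\mathcal S_j$ of length at most $n$, in either direction, is steady with probability at least $1-\varepsilon$.

Let $\gamma$ be the run of $\mathcal S_j$ on $1,\dots,n$. By Lemma~\ref{lem:track}, with probability at least $1-\varepsilon$ it is steady and satisfies $|\beta_y-A|\leq2\delta rn$ for all $y$. We then call $\gamma$ \emph{good}.

We look for a large capacity somewhat below $\gamma$. Consider the $rn^2/64$ pairs of integers $(s,m)$ with
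\[
n/2<s\leq n,\qquad A-rn/16<m\leq A-rn/32.
\]
Let $E_{s,m}$ be the event that the first index of block $m$ at site $s$ has capacity at least $r$. These events are independent. By \eqref{eq:scales}, the sum $\theta$ of their probabilities lies in $(1/256,1/64]$. On $E_{s,m}$, build a path through this index in three pieces.
\begin{enumerate}[(1)]
\item From the state $(\alpha_s,\beta_s)=(m+r/4,m)$, run $\mathcal S_j$ from right to left on the sites $s-1,\dots,1$.
\item At $s$, use this index and the load $r$. The slope changes from $-r/4$ to $3r/4-\eta(s)$.
\item From the resulting state, run $\mathcal S_j$ on the sites $s+1,\dots,n$.
\end{enumerate}
Let $F_{s,m}$ be the event that both runs are steady and that the first satisfies the mirror image of the bound in Lemma~\ref{lem:track}. The runs use sites other than $s$, so $\P(F_{s,m}\mid E_{s,m})\geq1-\varepsilon$.

Declare \emph{success} if $\gamma$ is good and $E_{s,m}\cap F_{s,m}$ holds for some pair. By Bonferroni's inequality, for $\Lambda$ large,
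\[
\P(\text{success})\geq\theta(1-\varepsilon)-\theta^2/2-\varepsilon\geq1/300.
\]

On success, choose such a pair. The run in (1) has nonnegative indices. It ends with
\[
\alpha_1\geq m+rn/8-2\delta rn\geq A+rn/20,\qquad\beta_1\geq\alpha_1-r>A.
\]
So its state lies above that of $\gamma$ at $y=1$, in both coordinates. At $y=s$ it lies below that of $\gamma$ in both coordinates, because $m\leq A-rn/32$. The minimum of the two paths on $1,\dots,s-1$ therefore leads from $(A,A)$ to $(m+r/4,m)$. Continue it with (2) and (3). All slopes of the resulting path are less than $r-1$ in absolute value, and its final slope exceeds $r/2+1$. Hence
\[
\max_{t\leq n}|g(t)-\mu_jt|\leq r,\qquad g(n)-\mu_jn\geq r/2.
\]

Let $\mathcal S_{j+1}$ produce this path on success, and $\gamma$ otherwise. Define $\mu_{j+1}:=\E g(n)/n$. By \eqref{eq:doob}, for $\Lambda$ large,
\[
(\mu_{j+1}-\mu_j)n\geq\frac r{600}-\frac{12r}\Lambda\geq\frac r{1000},
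\qquad\Big\|\max_{t\leq n}|g(t)-\mu_jt|\Big\|_2\leq r+\frac{12r}\Lambda\leq2r.
\]
These bounds give \eqref{eq:gain} and \eqref{eq:induction} for $j+1$.

Now let $\eta$ be i.i.d.\ with density $\mu<10^{-3}\sum_jr_j/n_j\leq\mu_J$. Force the origin to fire $N$ times. Run $\mathcal S_J$ forever on the positive half-line, from the state $(R_0(N),R_0(N)-\eta(0))$. Do the same, in mirror image, on the negative half-line, allowing $L_0(N)$ crossings in each direction of the edge $\{-1,0\}$. The load at the origin is then zero.

On the positive side, $v_{y+1}=g(y)-\sum_{i=0}^y\eta(i)$. This process tends to $+\infty$ by the law of large numbers, and its law does not depend on $N$. So for some $t$ not depending on $N$, with probability at least $0.9$, we have $v_y\geq-t$ for all $y$ and $v_y\geq0$ for all $y>t$. By \eqref{eq:sandwich}, $\beta_{y+1}\geq S_y(\beta_y)+v_{y+1}$ whenever $\beta_y\geq0$. For large $N$ it follows that, with probability at least $0.8$, all $\beta_y$ are nonnegative, and hence so are all $u_y$.

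The same holds on the negative side. With positive probability we thus obtain an odometer on $\Z$ that is stable everywhere. Lemmas~\ref{lem:lap} and~\ref{lem:01} complete the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:density}}

We need three more lemmas, which are proved at the end of the section. In them, $K$ denotes the largest possible number of particles in a batch.

\begin{Lemma}\label{lem:types}
If $k\geq2$, the network fixates at every density.
\end{Lemma}

\begin{Lemma}\label{lem:low}
If $k=1$ and $\P(a\geq2)>0$, then $\mu_->0$.
\end{Lemma}

\begin{Lemma}\label{lem:batch}
Let $k=1$.
\begin{enumerate}[(i)]
\item If the unit network with i.i.d.\ thresholds distributed as $a$ is active for $\nu$, then so is the original network.
\item There is a unit network with i.i.d.\ thresholds $a'$, satisfying $\P(a'>r)\geq\P(a>r)/K$ for all $r$, with the following property. If it fixates at every density, then so does the original network.
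\end{enumerate}
\end{Lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:density}}]
For $k=1$ we have $\mu_-\leq\mu_+$, since a law of any given density either fixates or is active. The upper bounds are Proposition~\ref{prop:upper}, and the lower bound for transient graphs is Proposition~\ref{prop:single}. It remains to take i.i.d.\ thresholds, assume activity at density $\mu$, and show that $\sum_r\phi(q(r))\leq C\mu$ in the two recurrent cases. Since $q(r)=1-\prod_{z\geq r}(1-p(z))$,
\begin{equation}\label{eq:qp}
\tfrac12\min\Big\{1,\sum_{z\geq r}p(z)\Big\}\leq q(r)\leq\sum_{z\geq r}p(z).
\end{equation}

\emph{Quadratic growth.} Let $R$ be the smallest element of $\{1,2,4,\dots\}$ that is at least $50\mu$. Proposition~\ref{prop:visits} and Lemma~\ref{lem:green}(ii) give
\[
\sum_{r\in\{R,2R,4R,\dots\}}r^2p(2r-1)\log(2+r/\mu)\leq C\mu.
\]
Grouping the values $z\in[2r-1,4r-1)$ and using \eqref{eq:qp}, we get
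\[
\sum_{s\geq2R-1}q(s)\log(2+s/\mu)\leq\sum_{z\geq2R-1}z\,p(z)\log(2+z/\mu)\leq C\mu.
\]
Put $t_s:=(2+s/\mu)^{-2}$. Since $\phi$ is increasing on $[0,1]$,
\[
\phi(q(s))\leq q(s)\log(e/t_s)+\phi(t_s).
\]
Comparison with an integral gives $\sum_{s\geq1}\phi(t_s)\leq C\mu$. The remaining terms, with $s<2R-1$, number at most $200\mu$, and each is at most one. This proves the bound.

\emph{The line.} For $i\geq0$, set $A_i:=2^i\min\{1,(2^ip(2^i))^{1/2}\}$. By \eqref{eq:qp}, $\sqrt{q(2^i)}\leq\sum_{l\geq i}2^{-l}A_l$. Therefore
\begin{equation}\label{eq:dyadic}
\sum_{r\geq1}\sqrt{q(r)}\leq\sum_{i\geq0}2^i\sqrt{q(2^i)}\leq2\sum_{i\geq0}A_i.
\end{equation}
Each single term satisfies $A_i\leq C\mu$. To see this, take $r=\max\{1,2^{i-1}\}$. If $r<50\mu$, the bound is immediate. Otherwise Proposition~\ref{prop:visits} and Lemma~\ref{lem:green}(ii) give $r^3p(2r-1)\leq C\mu^2$, which implies it.

Now restrict all indices to an arbitrary finite range $0\leq i\leq I$. Call $i$ \emph{dominant} if $A_i>0$ and $A_l\leq2^{|l-i|/2}A_i$ for all $l$. For any $i$ with $A_i>0$, an index $i^*$ that maximizes $l\mapsto2^{-|l-i|/2}A_l$ is dominant, by the triangle inequality. It also satisfies $A_i\leq2^{-|i^*-i|/2}A_{i^*}$. So the dominant indices carry at least $1/6$ of $\sum_iA_i$.

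Fix a large absolute constant $m$. The dominant indices in some residue class modulo $m$ carry at least $1/(6m)$ of the sum. List them as $i_0<\dots<i_J$, and set $r_j:=2^{i_j}$ and $\ell_j:=r_j/A_{i_j}\geq1$. By dominance, both $\ell_j$ and $r_j^2/\ell_j$ increase by a factor of at least $2^{m/2}$ from one $j$ to the next. In particular, for $j\geq1$ we have $\ell_j>1$, so that $\ell_j=(r_jp(r_j))^{-1/2}$.

For $j\geq1$, let $n_j$ be the power of two in $(\ell_j/2,\ell_j]$. If $m$ is large enough, the hypotheses of Proposition~\ref{prop:line} hold. Activity then implies $\sum_{j\geq1}A_{i_j}\leq1000\mu$. Together with $A_{i_0}\leq C\mu$, this gives $\sum_{i\leq I}A_i\leq C\mu$. Let $I\to\infty$ and use \eqref{eq:dyadic}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Part (i) is Lemma~\ref{lem:types}. For part (ii), we first check that \eqref{eq:criterion} is equivalent to $\sum_r\phi(q(r))<\infty$.

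On transient graphs this is immediate from \eqref{eq:qp}. For quadratic growth, \eqref{eq:qp} shows that $\E a^2\log a<\infty$ is equivalent to $\sum_rq(r)\log(r+1)<\infty$. The latter implies $\sum_r\phi(q(r))<\infty$, because $\phi(q(r))\leq q(r)\log(er^2)+\phi(r^{-2})$. The converse holds because $rq(r)$ is bounded when the decreasing sequence $q$ is summable. On $\Z$, use \eqref{eq:dyadic} in one direction, and $q(r)\geq\frac12\min\{1,rp(2r)\}$ in the other.

If \eqref{eq:criterion} holds, then $\mu_+<\infty$ by Theorem~\ref{thm:density} and Lemma~\ref{lem:batch}(i), and $\mu_->0$ by Lemma~\ref{lem:low}. If it fails for $a$, then it fails for the threshold $a'$ of Lemma~\ref{lem:batch}(ii). By Theorem~\ref{thm:density}, that unit network fixates at every density, and hence so does the original network.
\end{proof}

The claims of Remark~\ref{rem:gap} follow in the same way. Proposition~\ref{prop:upper} holds on every graph of linear growth. On such a graph, Proposition~\ref{prop:visits} and Lemma~\ref{lem:green}(ii) show that activity implies $\sum_r r^3p(2r-1)<\infty$, with $r$ running over the powers of two. This is the condition $\E a^3<\infty$.

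We close with the proofs of the three lemmas. Constants may now depend on the law of the instructions. Let $U$ be the set consisting of $o$ and its neighbors.

\begin{proof}[Proof of Lemma \ref{lem:types}]
Suppose that the network is active. Define $f(z):=z_1/\E b_1-z_2/\E b_2$ for $z\in\Z^k$, where the indices refer to types, so that $\E f(b)=0$. For $y\in U$, let $X_{y,j}$ be the change in $f(\xi(o))$ caused by the $j$-th firing of $y$. For each $y$ these variables are i.i.d.\ and bounded. They have mean zero, because all particles have the same jump law. For $y\neq o$ their variance is bounded below uniformly in $h\leq1/2$, because particles jump independently. For $y=o$, they either have positive variance, or vanish identically and will be ignored.

Stabilize a large finite set $V$ in a fixed order. Reveal each instruction, together with the jumps of its batch, at the moment it becomes current. The sum of the revealed variables $X_{y,j}$, taken one at a time, is a martingale $M$ with bounded increments. Its number of increments has finite mean, by Lemma~\ref{lem:balance}. At the end, only one revealed instruction per vertex has not been executed. Hence the final value satisfies
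\[
\E|M_{\mathrm{end}}|\leq\E|f(\xi(o))|+\E|f(\eta(o))|+C\leq C(\mu+1),
\]
again by Lemma~\ref{lem:balance}.

Fix $n$. By activity, for $h$ small and $V$ large, there are at least $n$ increments with probability at least $1/2$. The martingale $M_n$ stopped after $n$ increments then has $\E M_n^2\geq cn$ and $\E M_n^4\leq Cn^2$. By H\"older's inequality,
\[
\E|M_{\mathrm{end}}|\geq\E|M_n|\geq(\E M_n^2)^{3/2}(\E M_n^4)^{-1/2}\geq c\sqrt n.
\]
This is a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:low}]
Fix an instruction $(a_*,b_*)$ of positive probability with $a_*\geq\max\{K,2\}$. Stabilize a finite set $V\supset U$, firing a vertex of $U$ only when $V\setminus U$ is stable. Let $m$ be the total load in $U$ at the moments when $V\setminus U$ is stable. It decreases by at most $K$ from one such moment to the next. So if $o$ ever fires, then either the final value of $m$ is positive, or there is a first moment at which $1\leq m\leq K$.

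From that moment on, consider the following scenario:
\begin{itemize}
\item every newly revealed instruction equals $(a_*,b_*)$, and no particle is removed;
\item the neighbors of $o$ send all their batches to $o$;
\item $o$ spreads every batch of two or more particles over at least two neighbors.
\end{itemize}
No particle leaves $U$. A firing that uses a new instruction requires $m\geq2$ and all $m$ particles at one vertex. After such a firing, they can all be at one vertex again only if a neighbor has sent them all to $o$. A further firing of $o$ then separates them. So at most two such firings occur in a row. At most $\d+1$ firings use instructions that were already current.

The scenario therefore ends in a stable configuration after a bounded number of firings. Its conditional probability is bounded below, uniformly in $h$, $V$ and $\nu$. It follows that $\E\sum_{y\in U}\xi(y)\geq c\,\P(o\text{ fires})$. If the network is active, Lemma~\ref{lem:balance} gives $(\d+1)\mu\geq c$ in the limit.
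\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:batch}]
All networks in this proof use the same jumps.

(i) At each vertex, attach an independent instruction to every $i\in\N$. Let the original network use the instruction attached to the number of particles the vertex has sent so far. Let the unit network use the thresholds of all of them. If the original network has an odometer that is stable everywhere, then the numbers of particles sent form such an odometer for the unit network.

(ii) At a given vertex, call the partial sums $0,b_1,b_1+b_2,\dots$ of its successive batches the \emph{stopping points}. Every window $[lK,(l+1)K)$ with $l\in\N$ contains one. Let $\tilde a_l$ be the threshold that is current at the first stopping point in this window. The $\tilde a_l$ are i.i.d.\ copies of $a$.

Define $a'$ by $\P(a'\leq r)=\P(a\leq r)^{1/K}$, so that $\P(a'>r)\geq\P(a>r)/K$. We can couple i.i.d.\ capacities $\kappa'(i)$, distributed as $a'-1$, so that their maximum over the $l$-th window equals $\tilde a_l-1$.

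Suppose that $u'$ is stable everywhere for this unit network, started from $\eta+K(\d+1)$. In the original network, started from $\eta$, stop each vertex $x$ at the first stopping point of the window containing $u'(x)$. The number of particles sent by each vertex changes by less than $K$. So the load at $x$ is at most its load under $u'$, which is at most $\tilde a_l-1$ for that window. This odometer is stable everywhere, so the original network fixates.
\end{proof}

\begin{thebibliography}{MDPVZ}

\bibitem[AFG]{AFG} A.~Asselah, N.~Forien and A.~Gaudilli\`ere, \emph{The critical density for activated random walks is always less than 1}, Ann. Probab. 52 (2024).

\bibitem[ARS]{ARS} A.~Asselah, L.~T.~Rolla and B.~Schapira, \emph{Diffusive bounds for the critical density of activated random walks}, ALEA 19 (2022).

\bibitem[BL]{BL} B.~Bond and L.~Levine, \emph{Abelian networks I. Foundations and examples}, SIAM J. Discrete Math. 30 (2016).

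\bibitem[CFT]{CFT} C.~Campailla, N.~Forien and L.~Taggi, \emph{The critical density of the stochastic sandpile model}, preprint (2024).

\bibitem[CGHL]{CGHL} E.~Candellero, S.~Ganguly, C.~Hoffman and L.~Levine, \emph{Oil and water: a two-type internal aggregation model}, Ann. Probab. 45 (2017).

\bibitem[CST]{CST} E.~Candellero, A.~Stauffer and L.~Taggi, \emph{Abelian oil and water dynamics does not have an absorbing-state phase transition}, arXiv:1901.08425.

\bibitem[Dha]{Dhar} D.~Dhar, \emph{Self-organized critical state of sandpile automaton models}, Phys. Rev. Lett. 64 (1990).

\bibitem[DDS]{DDS} N.~Dirr, P.~W.~Dondl and M.~Scheutzow, \emph{Pinning of interfaces in random media}, Interfaces Free Bound. 13 (2011).

\bibitem[DJS]{DJS} P.~Dondl, M.~Jesenko and M.~Scheutzow, \emph{Infinite pinning}, Bull. Lond. Math. Soc. 54 (2022).

\bibitem[HJJ]{HJJ} C.~Hoffman, T.~Johnson and M.~Junge, \emph{The density conjecture for activated random walk}, arXiv:2406.01731.

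\bibitem[HRR]{HRR} C.~Hoffman, J.~Richey and L.~T.~Rolla, \emph{Active phase for activated random walk on $\Z$}, Comm. Math. Phys. 399 (2023).

\bibitem[JKM]{JKM} M.~Junge, H.~Kaufman and J.~Meisel, \emph{Mean-field limit for activated random walk on the integer lattice}, preprint.

\bibitem[LL]{LL} L.~Levine and F.~Liang, \emph{Exact sampling and fast mixing of activated random walk}, Electron. J. Probab. 29 (2024).

\bibitem[LP]{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem[Mar]{Mar} J.~B.~Martin, \emph{Linear growth for greedy lattice animals}, Stochastic Process. Appl. 98 (2002).

\bibitem[MDPVZ]{MDPVZ} M.~A.~Mu\~noz, R.~Dickman, R.~Pastor-Satorras, A.~Vespignani and S.~Zapperi, \emph{Sandpiles and absorbing-state phase transitions: recent results and open problems}, AIP Conf. Proc. 574 (2001).

\bibitem[RS]{RS} L.~T.~Rolla and V.~Sidoravicius, \emph{Absorbing-state phase transition for driven-dissipative stochastic dynamics on $\Z$}, Invent. Math. 188 (2012).

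\bibitem[RSZ]{RSZ} L.~T.~Rolla, V.~Sidoravicius and O.~Zindy, \emph{Universality and sharpness in activated random walks}, Ann. Henri Poincar\'e 20 (2019).

\bibitem[SiT]{SiT} V.~Sidoravicius and A.~Teixeira, \emph{Absorbing-state transition for stochastic sandpiles and activated random walks}, Electron. J. Probab. 22 (2017).

\bibitem[ST]{ST} A.~Stauffer and L.~Taggi, \emph{Critical density of activated random walks on transitive graphs}, Ann. Probab. 46 (2018).

\bibitem[Tag]{Tag} L.~Taggi, \emph{Active phase for activated random walks on $\Z^d$, $d\geq3$, with density less than one and arbitrary sleeping rate}, Ann. Inst. Henri Poincar\'e Probab. Stat. 55 (2019).

\bibitem[Woe]{Woe} W.~Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
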